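\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Reg}{\mathsf{Regret}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\bF}{\overline{F}}
\newcommand{\bp}{\bar{p}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Regret Bounds for Dynamic Pricing\\ under Varying-Coefficient Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

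\begin{abstract}
A seller prices a stream of products whose values are noisy linear functions of $d$ features. The coefficients move by $\delta_t$ in period $t$, and the seller sees only whether each product sells. Javanmard (2017) bounded the regret of pricing by projected stochastic gradient descent (PSGD) by $O(\sqrt T+\sum_t\sqrt t\,\delta_t)$ for adversarial features, and by $O(d^2\log T+\sum_t t\delta_t/d)$ for independent, well-conditioned features.

We give a short proof of both bounds. It rests on one first-order inequality: the expected revenue lost in a period is at most the posted price times the expected inner product of the gradient with the estimation error. The adversarial bound follows by telescoping, and its constant no longer involves the curvature of the log-likelihood. For the stochastic bound, with the original data-driven step sizes, Chebyshev's inequality is the only tail estimate needed.
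\end{abstract}

\section{Introduction}\label{sec:intro}

A seller who learns from past sales has to allow for changes in what buyers want. Javanmard~\cite{Jav17} modeled this by letting the value of a product with features $x_t$ be
\begin{equation}\label{eq:model}
v_t=\ip{x_t}{\theta_t}+z_t\,,
\end{equation}
where $z_t$ is noise of known distribution and $\theta_t$ is unknown and drifts by $\delta_t=\|\theta_{t+1}-\theta_t\|$. His PSGD policy posts the price that is optimal for the current estimate $\hth_t$. It then takes a projected gradient step of size $\eta_t$ on the negative log-likelihood of the buyer's response.

Two guarantees are the main results of~\cite{Jav17}; the constants in them are recalled in Section~\ref{sec:model}. For arbitrary features and non-increasing step sizes, Theorem~3.1 there reads
\begin{equation}\label{eq:old1}
\Reg(T)\le\frac{2(2B+MB')}{\ell_M}\max\bigg\{\frac{16}{\ell_M}\log T,\;
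\frac{2W^2}{\eta_{T+1}}+\frac{u_M^2}{2}\sum_{t=1}^T\eta_t+2W\sum_{t=1}^T\frac{\delta_t}{\eta_t}\bigg\}+\frac MT\,.
\end{equation}
For independent features, and step sizes computed from their empirical second moments, Theorem~4.2 there reads
\begin{equation}\label{eq:old2}
\Reg(T)\le C_1d^2\log T+C_2\sum_{t=1}^T\frac td\,\delta_t\,,
\end{equation}
with $C_1,C_2$ independent of $d$ and $T$.

The proofs in~\cite{Jav17} go through a high-probability bound on the squared prediction error. Xu and Wang~\cite{XW21} later showed, for fixed coefficients, that one can work with the expected likelihood instead. Their reduction, followed by the dynamic regret bound of Zinkevich~\cite{Zin03}, is the shortest earlier route to~\eqref{eq:old1} that we know. It uses the chain
\begin{equation}\label{eq:chain}
\begin{split}
\text{revenue loss}&\lesssim(\text{price error})^2\le(\text{prediction error})^2\\
&\lesssim\text{expected excess likelihood loss}\le\text{expected linearized loss}.
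\end{split}
\end{equation}
The four links need, in order, a second-order expansion of the revenue, a Lipschitz bound for the optimal price, a second-order expansion of the likelihood with a Hessian lower bound and a mean-zero score, and convexity. We show that the two ends of the chain can be compared directly, with no second derivative and with the posted price as the constant.

\subsection{Organization of paper and main contributions}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:policy} treats adversarial features. Its main ingredient is Lemma~\ref{lem:key}, which replaces all of~\eqref{eq:chain}. The resulting Theorem~\ref{thm:adv} implies~\eqref{eq:old1}, and it replaces the prefactor there by the largest price that can be posted.

Section~\ref{sec:stoch} treats stochastic features and gives~\eqref{eq:old2} for the same policy as in~\cite{Jav17}, with explicit constants. In place of martingale and subgaussian matrix concentration, we count the periods in which the smallest empirical eigenvalue is inaccurate. The theorems are proved in Section~\ref{sec:thm} and the lemmas in Section~\ref{sec:lem}. These proofs use no result of~\cite{Jav17} or of later work.

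The appendices are not needed for these proofs. Appendix~\ref{app:first} deals with a discrepancy in~\cite{Jav17} concerning the first price. Appendix~\ref{app:d} shows that a Chernoff bound improves $d^2$ to $d$ in~\eqref{eq:old2}. We do not revisit the lower bound of~\cite{Jav17}.

\subsection{Related literature}

\noindent{\bf Feature-based dynamic pricing.}
The model with known log-concave noise, and the facts about the optimal price in Proposition~\ref{pro:g}, come from Javanmard and Nazerzadeh~\cite{JN19}. The closest work to ours after~\cite{Jav17} is~\cite{XW21}, to which we owe the idea of bounding regret by a likelihood surrogate in conditional expectation. That approach has been extended to unknown price elasticity~\cite{XW24} and to drifting coefficients~\cite{BXW23}, using other algorithms and strictly log-concave noise. PSGD for linked customer segments is analyzed in~\cite{BJK23}, and noiseless drifting valuations in~\cite{FR26}. We have not found Lemma~\ref{lem:key} in this literature. Its first step is the usual revealed-preference comparison of mechanism design, as in~\cite{Mye81}.

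\smallskip
\noindent{\bf Online optimization.}
Lemma~\ref{lem:ogd} is Zinkevich's argument for a moving comparator~\cite{Zin03}; see also~\cite{HW15} and its use in~\cite{Jav17}. We include its short proof. Offsetting the growth of $1/\eta_t$ against curvature is the device of Hazan, Agarwal and Kale~\cite{HAK07}, and~\cite{Jav17} uses it too. Bounds in expectation for stochastic gradient methods under drift appear in~\cite{CDH21}.

\section{Model}\label{sec:model}

In period $t$ the seller sees $x_t\in\reals^d$, posts $p_t$, and earns $p_t\ind(v_t\ge p_t)$, with $v_t$ as in~\eqref{eq:model}. The feedback is $y_t=+1$ after a sale and $y_t=-1$ otherwise. The shocks $z_t$ are i.i.d.\ and independent of the features. They have known distribution function $F$ and continuous density $f$, and we write $\bF=1-F$.

\subsection{Technical assumptions and notations}

Vector norms are Euclidean, and $\|x_t\|\le1$. The parameters $\theta_t$ form an arbitrary fixed sequence in $\Theta=\{\theta:\|\theta\|\le W\}$.

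\begin{assumption}\label{ass:F}
$F$ is strictly increasing on $\reals$, and both $\log F$ and $\log\bF$ are concave.
\end{assumption}

\subsection{Benchmark policy and regret minimization}

If the mean valuation is $w$, the price $p$ has expected revenue $h(p;w)=p\bF(p-w)$. Put
\[
\varphi(s)=s-\frac{\bF(s)}{f(s)}\,,\qquad g(w)=w+\varphi^{-1}(-w)\,.
\]
The following facts are standard~\cite{JN19}. A proof is in Section~\ref{sec:g}.

\begin{propo}\label{pro:g}
The function $g$ is well defined, positive and non-decreasing, and $g(W)\le W+\varphi^{-1}(0)$. The price $p=g(w)$ maximizes $h(\cdot\,;w)$ over $\reals$ and satisfies $pf(p-w)=\bF(p-w)$.
\end{propo}

With $w_t=\ip{x_t}{\theta_t}$, the regret against a seller who knows every $\theta_t$ is
\[
\Reg(T)=\sum_{t=1}^T\E\big[h(g(w_t);w_t)-h(p_t;w_t)\big]\,.
\]
Our bounds are uniform over the admissible features, so they also hold for the worst case. They involve
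\[
\bp=g(W)\,,\qquad M=2W+\varphi^{-1}(0)\ge\bp+W\,,\qquad
u_M=\max_{|s|\le M}\max\Big\{\frac{f(s)}{F(s)},\frac{f(s)}{\bF(s)}\Big\}\,.
\]
(In~\cite{Jav17} the first ratio is printed with a minus sign, but $u_M$ is used there, as here, to bound both in absolute value.) When $f$ is differentiable, as it is in~\cite{Jav17}, we also set
\[
\ell_M=\inf_{|s|\le M}\min\big\{-(\log F)''(s),\,-(\log\bF)''(s)\big\}\,,\qquad B=\sup f\,,\qquad B'=\sup f'\,.
\]
Any statement that involves $\ell_M$ assumes, like~\eqref{eq:old1} and~\eqref{eq:old2}, that $\ell_M>0$.

\section{Pricing policy}\label{sec:policy}

The PSGD policy starts from any $\hth_1\in\Theta$. For $t\ge1$ it sets
\[
p_t=g(\ip{x_t}{\hth_t})\,,\qquad \hth_{t+1}=\Pi_\Theta\big(\hth_t-\eta_t\nabla\ell_t(\hth_t)\big)\,,
\]
where $\Pi_\Theta$ is the Euclidean projection and
\[
\ell_t(\theta)=-\ind(y_t=1)\log\bF(p_t-\ip{x_t}{\theta})-\ind(y_t=-1)\log F(p_t-\ip{x_t}{\theta})\,.
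\]
This is the policy described and analyzed in~\cite{Jav17}. The pseudocode there posts $p_1=0$ instead, which costs at most an additional $\bp$ (Appendix~\ref{app:first}).

Write $e_t=\hth_t-\theta_t$, $a_t=p_t-\ip{x_t}{\hth_t}$ and $b_t=p_t-w_t$. Then $b_t-a_t=\ip{x_t}{e_t}$. Since $0\le p_t\le\bp$, both $a_t$ and $b_t$ lie in $[-M,M]$. The gradient is
\[
\nabla\ell_t(\hth_t)=\Big(\frac{f(a_t)}{F(a_t)}\ind(y_t=-1)-\frac{f(a_t)}{\bF(a_t)}\ind(y_t=1)\Big)x_t\,,
\]
so its norm is at most $u_M$. The whole analysis concerns the \emph{linearized loss}
\[
G_t=\ip{\nabla\ell_t(\hth_t)}{e_t}\,.
\]
Let $\cF_t$ be generated by $x_1,\dots,x_t$ and $z_1,\dots,z_{t-1}$. Given $\cF_t$, a sale has probability $\bF(b_t)$. Hence
\begin{equation}\label{eq:mean}
\E[G_t\mid\cF_t]=(b_t-a_t)\,m(a_t,b_t)\,,\qquad
m(a,b)=F(b)\frac{f(a)}{F(a)}-\bF(b)\frac{f(a)}{\bF(a)}\,.
\end{equation}

\subsection{Regret analysis}

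\begin{theorem}\label{thm:adv}
Let Assumption~\ref{ass:F} hold. For any features and any non-increasing sequence of positive step sizes, PSGD satisfies
\begin{equation}\label{eq:adv}
\Reg(T)\le\bp\,\bigg(\frac{2W^2}{\eta_T}+\frac{u_M^2}{2}\sum_{t=1}^T\eta_t+2W\sum_{t=1}^T\frac{\delta_t}{\eta_t}\bigg)\,.
\end{equation}
Moreover $\bp\le(2B+MB')/\ell_M$, so~\eqref{eq:old1} holds.
\end{theorem}

In particular, the step sizes $\eta_t=c/\sqrt t$ give
\[
\Reg(T)\le\bp\,\Big(\frac{2W^2}{c}+cu_M^2\Big)\sqrt T+\frac{2\bp W}{c}\sum_{t=1}^T\sqrt t\,\delta_t\,.
\]
The theorem combines two lemmas. The first bounds the regret by the linearized loss, and the second bounds the linearized loss.

\begin{lemma}\label{lem:key}
For $w,\hw\in\reals$, let $p=g(\hw)$, $a=p-\hw$ and $b=p-w$. Then
\begin{equation}\label{eq:key}
h(g(w);w)-h(p;w)\le p\,(b-a)\,m(a,b)\,.
\end{equation}
Consequently, PSGD satisfies $\Reg(T)\le\bp\sum_{t=1}^T\E G_t$.
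\end{lemma}

\begin{lemma}\label{lem:ogd}
Put $1/\eta_0=0$. For any positive step sizes, on every sample path,
\begin{equation}\label{eq:ogd}
\sum_{t=1}^TG_t\le\frac12\sum_{t=1}^T\Big(\frac1{\eta_t}-\frac1{\eta_{t-1}}\Big)\|e_t\|^2+\frac{u_M^2}{2}\sum_{t=1}^T\eta_t+2W\sum_{t=1}^T\frac{\delta_t}{\eta_t}\,.
\end{equation}
\end{lemma}

\begin{remark}
The absence of $\ell_M$ from~\eqref{eq:adv} matters for common noise laws. For Laplace noise, $\log F$ is linear on a half-line, so~\eqref{eq:old1} gives no bound while~\eqref{eq:adv} applies. For Gaussian noise with variance $\tau^2\to0$ and fixed $W$, the factor $1/\ell_M$ is exponential in $1/\tau^2$, whereas $\bp=O(1)$ and $u_M=O(1/\tau^2)$.
\end{remark}

\section{Stochastic features model}\label{sec:stoch}

\begin{assumption}\label{ass:X}
The features are i.i.d.\ in the unit ball, and the smallest eigenvalue $\sigma$ of $\Sigma=\E[x_tx_t^\sT]$ satisfies $\sigma\ge C_{\min}/d>0$.
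\end{assumption}

This follows from Assumption~4.1 of~\cite{Jav17}, whether or not the covariance there is centered. The upper bound on the eigenvalues imposed there is not needed. The seller does not know $\sigma$, and the step sizes of~\cite{Jav17} estimate it from the features:
\begin{equation}\label{eq:steps}
Q_t=\frac1t\sum_{k=1}^tx_kx_k^\sT\,,\qquad\sigma_t=\lambda_{\min}(Q_t)\,,\qquad
\Lambda_t=1+\sum_{k=1}^t\sigma_k\,,\qquad\eta_t=\frac{6}{\ell_M\Lambda_t}\,.
\end{equation}
Both $Q_t$ and $\Sigma$ have trace at most one, so $0\le\sigma_t\le1/d$ and $\sigma\le1/d$.

\subsection{Logarithmic regret bound}

\begin{theorem}\label{thm:stoch}
Let Assumptions~\ref{ass:F} and~\ref{ass:X} hold. With the step sizes~\eqref{eq:steps}, PSGD satisfies
\[
\Reg(T)\le\bp\,\Big(3\ell_MW^2+\frac{21u_M^2}{\ell_M}\Big)\frac{d^2}{C_{\min}^2}\,(1+\log T)+\bp\,\ell_MW\sum_{t=1}^T\frac td\,\delta_t\,.
\]
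In particular, \eqref{eq:old2} holds for $T\ge2$, with $C_1,C_2$ depending only on $M,W,u_M,\ell_M$ and $C_{\min}$.
\end{theorem}

Two more lemmas are needed. The first lets us absorb the first sum in~\eqref{eq:ogd} into the left side. The second controls the random step sizes.

\begin{lemma}\label{lem:curv}
In the setting of Theorem~\ref{thm:stoch}, $\E G_t\ge\ell_M\sigma\,\E\|e_t\|^2$.
\end{lemma}

\begin{lemma}\label{lem:count}
Call period $t$ \emph{bad} if $|\sigma_t-\sigma|>\sigma/2$. Let $N$ be the number of bad periods up to $T$, and let $H=1+\log T$. Under Assumption~\ref{ass:X},
\[
\E N\le\frac{4H}{\sigma^2}\qquad\text{and}\qquad\sum_{t=1}^T\frac1{\Lambda_t}\le N+\frac{2H}{\sigma}\,.
\]
\end{lemma}

\section{Proof of main theorems}\label{sec:thm}

\subsection{Proof of Theorem~\ref{thm:adv}}

In the first sum of~\eqref{eq:ogd}, the differences $1/\eta_t-1/\eta_{t-1}$ are non-negative and add up to $1/\eta_T$. Also $\|e_t\|\le2W$. That term is therefore at most $2W^2/\eta_T$, and Lemma~\ref{lem:key} gives~\eqref{eq:adv}.

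It remains to compare constants. Evaluate all functions at the point $\bp-W\in[-M,M]$, where $\bF=\bp f$ by Proposition~\ref{pro:g}. The definition of $\ell_M$ gives
\[
\bF\ell_M\le\frac{f^2}{\bF}+f'=\frac f{\bp}+f'\,,\qquad F\ell_M\le\frac{f^2}{F}-f'\,.
\]
Adding these yields $\ell_M\le f^2/(F\bF)$, that is, $F\ell_M\le f/\bp$. Adding this to the first inequality yields $\bp\,\ell_M\le2f+\bp f'\le2B+MB'$. The last step uses $B'\ge0$, which holds because a density cannot decrease on all of $\reals$. Since $1/\eta_T\le1/\eta_{T+1}$, \eqref{eq:old1} follows. \qed

\subsection{Proof of Theorem~\ref{thm:stoch}}

Let $G=\sum_{t=1}^T\E G_t$, which is finite, and $V=\sum_{t=1}^Tt\delta_t/d$. Substituting~\eqref{eq:steps} into~\eqref{eq:ogd},
\[
G\le\frac{\ell_M}{12}\,\E\Big[\|e_1\|^2+\sum_{t=1}^T\sigma_t\|e_t\|^2\Big]
+\frac{3u_M^2}{\ell_M}\,\E\sum_{t=1}^T\frac1{\Lambda_t}
+\frac{\ell_MW}{3}\,\E\sum_{t=1}^T\Lambda_t\delta_t\,.
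\]
We have $\sigma_t\|e_t\|^2\le4W^2$ in a bad period, and $\sigma_t\|e_t\|^2\le\frac32\sigma\|e_t\|^2$ in any other. By Lemma~\ref{lem:curv}, the first term is thus at most $G/8+\ell_MW^2(1+\E N)/3$. Lemma~\ref{lem:count} bounds the second term. For the third, use $\Lambda_t\le1+t/d$, together with $\delta_t\le2W$ for $t<d$ and $\delta_t\le t\delta_t/d$ for $t\ge d$. This gives $\sum_t\Lambda_t\delta_t\le2Wd+2V$. Altogether,
\begin{equation}\label{eq:master}
\frac78\,G\le\frac{\ell_MW^2}{3}\,(1+2d+\E N)+\frac{3u_M^2}{\ell_M}\Big(\E N+\frac{2H}\sigma\Big)+\frac{2\ell_MW}{3}\,V\,.
\end{equation}
Now $\E N\le4H/\sigma^2$ and $1\le d\le H/\sigma\le H/\sigma^2$. The two parentheses are therefore at most $7H/\sigma^2$ and $6H/\sigma^2$, so
\[
G\le\Big(3\ell_MW^2+\frac{21u_M^2}{\ell_M}\Big)\frac H{\sigma^2}+\ell_MWV\,.
\]
The theorem follows from Lemma~\ref{lem:key} and $1/\sigma\le d/C_{\min}$. \qed

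\section{Proof of main lemmas}\label{sec:lem}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $q=g(w)$, $c=q-w$ and $\Delta=\hw-w=b-a$. We use three inequalities, each valid for either sign of $\Delta$:
\begin{align}
(q+\Delta)\bF(c)&\le p\bF(a)\,,\label{eq:i}\\
\Delta\bF(b)&\le\Delta\bF(c)\,,\label{eq:ii}\\
F(b)-F(a)&\le F(b)\log\frac{F(b)}{F(a)}\le\Delta\,F(b)\frac{f(a)}{F(a)}\,.\label{eq:iii}
\end{align}
Inequality~\eqref{eq:i} says $h(q+\Delta;\hw)\le h(p;\hw)$, which is the optimality of $p$ for $\hw$. Inequality~\eqref{eq:ii} holds because $g$ is non-decreasing, so that $\Delta(b-c)=\Delta(p-q)\ge0$, and $\bF$ is decreasing. In~\eqref{eq:iii} we used $1-1/x\le\log x$ and then the tangent to the concave function $\log F$ at $a$. Applying the three in order,
\[
q\bF(c)-p\bF(b)\le p\big(F(b)-F(a)\big)-\Delta\bF(b)\le\Delta\Big(pF(b)\frac{f(a)}{F(a)}-\bF(b)\Big)\,.
\]
Since $pf(a)/\bF(a)=1$, the right side equals $p\Delta\,m(a,b)$. This is~\eqref{eq:key}.

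By~\eqref{eq:mean}, the revenue loss in period $t$ is thus at most $p_t\E[G_t\mid\cF_t]$. The loss is non-negative and $0<p_t\le\bp$, so we may replace $p_t$ by $\bp$. Take expectations and sum. \qed

\subsection{Proof of Lemma~\ref{lem:ogd}}

Projection onto $\Theta$ does not increase the distance to $\theta_t$, so
\[
\|\hth_{t+1}-\theta_t\|^2\le\|e_t\|^2-2\eta_tG_t+\eta_t^2u_M^2\,.
\]
The numbers $\|e_{t+1}\|$ and $\|\hth_{t+1}-\theta_t\|$ are at most $2W$ and differ by at most $\delta_t$. Their squares therefore differ by at most $4W\delta_t$, and
\[
G_t\le\frac{\|e_t\|^2-\|e_{t+1}\|^2}{2\eta_t}+\frac{u_M^2\eta_t}{2}+\frac{2W\delta_t}{\eta_t}\,.
\]
Sum over $t$ and discard the term $-\|e_{T+1}\|^2/(2\eta_T)$. \qed

\subsection{Proof of Lemma~\ref{lem:curv}}

We have $m(b,b)=0$, and for $|a|\le M$,
\[
\partial_am(a,b)=F(b)(\log F)''(a)+\bF(b)(\log\bF)''(a)\le-\ell_M\,.
\]
The mean value theorem and~\eqref{eq:mean} give $\E[G_t\mid\cF_t]\ge\ell_M(b_t-a_t)^2=\ell_M\ip{x_t}{e_t}^2$. The vector $e_t$ is determined by the periods before $t$, so it is independent of $x_t$. Hence $\E\ip{x_t}{e_t}^2=\E[e_t^\sT\Sigma e_t]\ge\sigma\E\|e_t\|^2$. \qed

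\subsection{Proof of Lemma~\ref{lem:count}}

The smallest eigenvalue is $1$-Lipschitz in the Frobenius norm. Also, $Q_t$ is an average of $t$ independent matrices with mean $\Sigma$ and Frobenius norm at most one. Hence
\[
\E(\sigma_t-\sigma)^2\le\E\|Q_t-\Sigma\|_{\rm F}^2\le1/t\,.
\]
By Chebyshev's inequality, period $t$ is bad with probability at most $4/(t\sigma^2)$. Summing over $t$ gives the first claim. For the second, $1/\Lambda_t\le1$ in a bad period, while $\Lambda_t\ge j\sigma/2$ if $t$ is the $j$th period that is not bad. \qed

\subsection{Proof of Proposition~\ref{pro:g}}\label{sec:g}

The ratio $f/\bF$ is non-decreasing. A zero of $f$ would therefore make $F$ constant on a half-line, so $f>0$. Thus $r=\bF/f$ is positive, continuous and non-increasing, and $\varphi(s)=s-r(s)$ is an increasing bijection of $\reals$. In particular $g(W)\le W+\varphi^{-1}(0)$.

For $s=\varphi^{-1}(-w)$ we have $g(w)=w+s=r(s)$. This is the stated first-order identity. It also shows that $g$ is positive, and non-decreasing as a composition of two non-increasing maps. Finally, $\partial_ph(p;w)=-f(p-w)\big(w+\varphi(p-w)\big)$ changes sign from positive to negative at $p=g(w)$. \qed

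\appendix

\section{The initial price}\label{app:first}

The proofs in~\cite{Jav17} take $p_t=g(\ip{x_t}{\hth_t})$ for every $t\ge1$, but the pseudocode sets $p_1=0$. Suppose that $p_1=0$, and let $R_1\le\bp$ be the regret of the first period. Equation~\eqref{eq:mean} and Lemmas~\ref{lem:ogd} and~\ref{lem:curv} use only that $p_t\in[0,\bp]$ is $\cF_t$-measurable. Moreover $\E G_1\ge0$, because $m(a,b)$ is non-increasing in $a$ and vanishes at $a=b$. Applying~\eqref{eq:key} for $t\ge2$ gives
\[
\Reg(T)\le R_1+\bp\sum_{t=1}^T\E G_t\,.
\]
So the bounds of Theorems~\ref{thm:adv} and~\ref{thm:stoch} hold with $R_1$ added. Both rates, and~\eqref{eq:old2}, are unaffected.

Some such allowance is necessary, since~\eqref{eq:old1} as printed can fail when $p_1=0$. Take logistic noise of scale $\epsilon$, with $W=\epsilon^2$, $\theta_t=0$ and $\eta_t=\epsilon^3$. Then $R_1=c_0\epsilon$ and $\varphi^{-1}(0)=c_1\epsilon$ for absolute constants $c_0,c_1>0$. The quantities $2B+MB'$, $u_M$ and $\ell_M$ have orders $\epsilon^{-1}$, $\epsilon^{-1}$ and $\epsilon^{-2}$. For fixed $T>c_1/c_0$, the right side of~\eqref{eq:old1} is $c_1\epsilon/T+O(\epsilon^2)$, which is less than $R_1$ for small $\epsilon$.

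The martingale increments in~\cite[Appendix~C]{Jav17} carry a factor $u_M$ that is omitted afterwards. Restoring it changes $16$ to $16u_M^2$ in~\eqref{eq:old1}, and in that form the bound holds for $p_1=0$ as well. For $T=1$ it follows from $R_1\le M$. For $T\ge2$, the first-order identity gives $R_1\le BM^2$. Integrating $(f/\bF)'\ge\ell_M$ over $[-M,M]$ gives $2M\ell_M\le u_M$. Therefore
\[
R_1\le\frac{Bu_M^2}{4\ell_M^2}\le\frac{2B+MB'}{\ell_M}\cdot\frac{16u_M^2}{\ell_M}\log T\,.
\]
Add this to~\eqref{eq:adv}, and bound the sum of two terms by twice their maximum.

\section{Linear dependence on the dimension}\label{app:d}

\begin{propo}
Theorem~\ref{thm:stoch} remains true with $2d/C_{\min}$ in place of $d^2/C_{\min}^2$.
\end{propo}

\begin{proof}
We use the following case of the matrix Chernoff bound~\cite[Theorem~1.1]{Tro12}. Let $Y$ be a sum of independent positive semidefinite $n\times n$ matrices, each of operator norm at most one, and let $\mu_-$ and $\mu_+$ be the smallest and largest eigenvalues of $\E Y$. Then
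\[
\prob\big(\lambda_{\min}(Y)\le\mu_-/2\big)\le ne^{-\mu_-/10}\,,\qquad
\prob\big(\lambda_{\max}(Y)\ge3\mu_+/2\big)\le ne^{-\mu_+/10}\,.
\]
Apply the first bound to $tQ_t$. Apply the second, with $n=1$, to $t\,\xi^\sT Q_t\xi\ge t\sigma_t$, where $\xi$ is a unit eigenvector of $\Sigma$ for $\sigma$. Period $t$ is then bad with probability at most $(d+1)e^{-t\sigma/10}$, so
\[
\E N\le\int_0^\infty\min\{1,(d+1)e^{-t\sigma/10}\}\,{\rm d}t=\frac{10\,(1+\log(d+1))}{\sigma}\,.
\]
If $T>d$, this is at most $10H/\sigma$. If $T\le d$, then $N\le d\le H/\sigma$. In both cases the two parentheses in~\eqref{eq:master} are at most $13H/\sigma$ and $12H/\sigma$, and the claim follows.
\end{proof}

\begin{thebibliography}{BJK+23}

\bibitem[BXW23]{BXW23}
D.~Baby, J.~Xu, and Y.-X. Wang, \emph{Non-stationary contextual pricing with safety constraints}, Transactions on Machine Learning Research (2023).

\bibitem[BJK+23]{BJK23}
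R.~R. Bhuyan, A.~Javanmard, S.~Kim, G.~Mukherjee, R.~A. Rossi, T.~Yu, and H.~Zhao, \emph{Structured dynamic pricing: Optimal regret in a global shrinkage model}, arXiv:2303.15652 (2023).

\bibitem[CDH21]{CDH21}
J.~Cutler, D.~Drusvyatskiy, and Z.~Harchaoui, \emph{Stochastic optimization under distributional drift}, arXiv:2108.07356 (2021).

\bibitem[FR26]{FR26}
Y.~Feng and A.~Rezaeimoghadam, \emph{Optimal contextual pricing in non-stationary environments}, arXiv:2610.39803 (2026).

\bibitem[HAK07]{HAK07}
E.~Hazan, A.~Agarwal, and S.~Kale, \emph{Logarithmic regret algorithms for online convex optimization}, Machine Learning \textbf{69} (2007), 169--192.

\bibitem[HW15]{HW15}
E.~C. Hall and R.~M. Willett, \emph{Online convex optimization in dynamic environments}, IEEE Journal of Selected Topics in Signal Processing \textbf{9} (2015), 647--662.

\bibitem[Jav17]{Jav17}
A.~Javanmard, \emph{Perishability of data: Dynamic pricing under varying-coefficient models}, Journal of Machine Learning Research \textbf{18} (2017), no.~53, 1--31. Statements and numbering are quoted from arXiv:1701.03537.

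\bibitem[JN19]{JN19}
A.~Javanmard and H.~Nazerzadeh, \emph{Dynamic pricing in high-dimensions}, Journal of Machine Learning Research \textbf{20} (2019); arXiv:1609.07574.

\bibitem[Mye81]{Mye81}
R.~B. Myerson, \emph{Optimal auction design}, Mathematics of Operations Research \textbf{6} (1981), 58--73.

\bibitem[Tro12]{Tro12}
J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Foundations of Computational Mathematics \textbf{12} (2012), 389--434.

\bibitem[XW21]{XW21}
J.~Xu and Y.-X. Wang, \emph{Logarithmic regret in feature-based dynamic pricing}, NeurIPS 2021; arXiv:2102.10221.

\bibitem[XW24]{XW24}
J.~Xu and Y.-X. Wang, \emph{Pricing with contextual elasticity and heteroscedastic valuation}, ICML 2024; arXiv:2312.15999.

\bibitem[Zin03]{Zin03}
M.~Zinkevich, \emph{Online convex programming and generalized infinitesimal gradient ascent}, ICML 2003, 928--936.

\end{thebibliography}
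\end{document}
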